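\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\err}{\mathcal E_h}
\newcommand{\pf}{\noindent{\bf Proof}. }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{The Optimal Order of Wong-Zakai Approximations of Reflected SDEs in General Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Wong-Zakai approximations of reflected SDEs with mesh $h$ converge at the rate $h^{1/4}$, uniformly in time and in every $L^p$, under the Lions-Sznitman conditions (A) and (B) alone. The exponent $1/4$ is optimal: in a bounded convex domain of $\R^3$, with constant coefficients, the error can exceed $h^{1/4}(\log 1/h)^{-3}$. The same example applies to the projected Euler scheme. In piecewise smooth domains satisfying a constant rank condition, the exact rate is $(h\log 1/h)^{1/2}$.
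\end{abstract}

\section{Introduction}
Given a domain $D\subset\R^d$ and an $m$-dimensional Brownian motion $W$, let $X$ solve the Stratonovich equation with normal reflection
\begin{equation}\label{sde}
dX(t)=\sigma(X(t))\circ dW(t)+b(X(t))dt+dL(t),\qquad X(0)=x_0,\quad X(t)\in\bar D .
\end{equation}
Here $L$ has bounded variation and acts only when $X$ is on $\partial D$. Well-posedness is due to Tanaka \cite{T} for convex domains, and to Lions and Sznitman \cite{LS} and Saisho \cite{S} for domains satisfying the conditions (A) and (B) of Section 2.

Replacing $W$ by its polygonal interpolation $W^h$ with mesh $h$ gives the Wong-Zakai approximation
\begin{equation}\label{wz}
dX^h(t)=\sigma(X^h(t))dW^h(t)+b(X^h(t))dt+dL^h(t),\qquad X^h(0)=x_0,\quad X^h(t)\in\bar D .
\end{equation}
Its convergence was studied by Doss and Priouret \cite{DP} in smooth domains and by Pettersson \cite{P2} in convex domains. In general domains, Evans and Stroock \cite{ES} obtained convergence in law. Strong convergence was proved by Zhang \cite{Z} and, independently, by Aida and Sasaki \cite{AS}. These three papers impose a condition on $D$ in addition to (A) and (B).

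Less is known about the speed. The theorem of \cite{Z} gives no rate. The estimate of \cite{AS} is $E[\sup_{t\le T}|X^h-X|^{2p}]\le Ch^{\theta/6}$ for $\theta<1$, an order below $1/12$ in $L^2$, which its authors expected to be far from optimal. Aida \cite{A} obtained the same order in all convex domains, and convergence without a rate under (A) and (B) alone. At a fixed time, the arguments of \cite{Z,AS,A} give every order below $1/4$ in $L^2$. (The last display of \cite{Z} states order $1/4$ at a fixed time, but its derivation omits the logarithm in the modulus of continuity of $W$.) For the projected Euler scheme, and for Wong-Zakai type schemes with frozen coefficients, the known rates are $(h\log 1/h)^{1/4}$ in convex domains and $(h\log 1/h)^{1/2}$ in convex polyhedra; see Pettersson \cite{P1} and S\l omi\'nski \cite{Sl1,Sl2}. The Euler-Peano scheme has order $1/2$ \cite{AS,CHC}, but it uses the whole Brownian path. These results leave open whether the loss from $1/2$ to $1/4$ really occurs.

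We show that it does, and thereby determine the optimal exponent. Under (A) and (B) the uniform error is $O(h^{1/4})$ in every $L^p$, with no logarithm. No larger exponent is possible, even for one-dimensional additive noise in a convex body of $\R^3$. On the other hand, the exact rate is $(h\log 1/h)^{1/2}$ in a class of domains that includes smooth domains, transversal corners and convex polytopes.

Section 2 contains the assumptions and the three theorems. They are proved in Sections 3, 4 and 5.

\section{Framework and the main results}
The domain $D$ need not be bounded. For $x\in\partial D$, let $\nu(x)$ be the set of unit vectors $\nu$ such that $B(x-r\nu,r)\cap D=\emptyset$ for some $r>0$. We always assume the following.
\begin{itemize}
\item[\bf (A)] The sets $\nu(x)$ are nonempty, and for some $C_0\ge0$,
$$\langle x'-x,\nu\rangle+C_0|x'-x|^2\ge0\qquad (x'\in\bar D,\ x\in\partial D,\ \nu\in\nu(x)).$$
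\item[\bf (B)] There are $\delta,\beta\in(0,1]$ and unit vectors $a_x$, $x\in\bar D$, such that $\langle a_x,\nu\rangle\ge\beta$ whenever $z\in\partial D$, $|z-x|\le\delta$ and $\nu\in\nu(z)$.
\end{itemize}
Condition (A) is D.1 of \cite{Z}, and (B) follows from D.3 there. We do not use D.2. Bounded convex domains satisfy (A) and (B).

We assume that $\sigma$ is $C^1$, and that $\sigma$, $\sigma'$ and $b$ are bounded and Lipschitz on $\bar D$. Let $\sigma_1,\dots,\sigma_m$ be the columns of $\sigma$. The It\^o drift of (\ref{sde}) is $\tilde b=b+\frac12\sum_j\sigma_j'\sigma_j$.

\begin{definition}
Let $x\in\bar D$ and let $w$ be continuous with $w(0)=0$. A continuous pair $(\xi,l)$ solves the Skorokhod problem for $(x,w)$ if $\xi=x+w+l$ stays in $\bar D$, $l$ has locally bounded variation $|l|$, and $l(t)=\int_0^t\nu_s\,d|l|(s)$, where $\xi(s)\in\partial D$ and $\nu_s\in\nu(\xi(s))$ for $d|l|$-almost every $s$.
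\end{definition}
Equations (\ref{sde}) and (\ref{wz}) are understood in this sense, on a filtered space $(\Omega,\F,\F_t,P)$ satisfying the usual conditions. Under our assumptions the Skorokhod problem and both equations have unique solutions \cite{S,AS}.

For $0<h\le1/2$ put
$$t_k=kh,\qquad \Delta_k=W(t_{k+1})-W(t_k),\qquad \Lambda=\log(1/h),$$
so that $W^h(t)=W(t_k)+h^{-1}(t-t_k)\Delta_k$ on $[t_k,t_{k+1}]$. This is the interpolation used in \cite{ES,AS}. In \cite{Z} the driver is the delayed path $\bar W^h(t)=W^h((t-h)^+)$, with $h=2^{-n}$. We call the corresponding solution $\bar X^h$. Fix $T>0$. All results hold for both choices
$$\err=\sup_{t\le T}|X^h(t)-X(t)|\qquad\mbox{and}\qquad \err=\sup_{t\le T}|\bar X^h(t)-X(t)| .$$

\begin{theorem}\label{upper}
For every $p>0$ there is a constant $C$ such that
$$E[\err^p]\le Ch^{p/4}\qquad\mbox{for all }0<h\le1/2 .$$
\end{theorem}

\begin{theorem}\label{lower}
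Let $m=1$, $\sigma=(1,0,0)^*$ and $b=0$. There are a bounded convex domain $D\subset\R^3$ and a point $x_0\in D$ such that, for every $T>0$,
$$\liminf_{h\to0}P\big(\err\ge h^{1/4}\Lambda^{-3}\big)>0 .$$
The same holds for the error $\max_{t_k\le T}|x_k-X(t_k)|$ of the projected Euler scheme $x_{k+1}=\pi(x_k+\sigma\Delta_k)$, where $\pi$ is the nearest point projection onto $\bar D$.
\end{theorem}
Thus $E[\err^p]=h^{p/4+o(1)}$ in this example, for every $p>0$. Products with cubes give examples in every dimension $d\ge3$.

The last theorem uses the following constant rank condition.
\begin{itemize}
\item[\bf (R)] $D$ is bounded, and there are closed sets $S_1,\dots,S_q\subset\partial D$ and $C^2$ vector fields $n_1,\dots,n_q$ on $\R^d$ with the following properties.

(i) $n_i(x)\in\nu(x)$ for $x\in S_i$. For $x\in\partial D$, each $\nu\in\nu(x)$ is a nonnegative combination of those $n_i(x)$ for which $x\in S_i$.

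(ii) For each nonempty $I\subset\{1,\dots,q\}$, the rank of $\{n_i(x):i\in I\}$ is locally constant in a neighbourhood of $\bigcap_{i\in I}S_i$.
\end{itemize}
It holds for bounded $C^3$ domains and for convex polytopes. It also holds for bounded domains $\bigcap_i\{g_i>0\}$ with $g_i\in C^3$ whose active gradients are linearly independent at each boundary point.

\begin{theorem}\label{smooth}
Assume also {\rm (R)}. For every $p>0$ we have $E[\err^p]\le C(h\Lambda)^{p/2}$. If $x_0\in D$ and $\sigma(x_0)\ne0$, then also $E[\err^p]\ge c(h\Lambda)^{p/2}$ for small $h$, with $c>0$.
\end{theorem}

Theorems \ref{upper} and \ref{lower} differ by a power of $\Lambda$, and we do not determine the best power. Nor do we determine the best exponent within the subclasses of general planar domains or of uniformly elliptic equations.

Below, $c$ and $C$ are positive constants that do not depend on $h$ and may vary between occurrences. We write $\|\cdot\|_p$ for the $L^p(P)$ norm. For the upper bounds it is enough to take $p\ge2$.

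\section{The proof of Theorem \ref{upper}}
To treat both schemes together, in this section we let $X^h$ start at any deterministic $x^h\in\bar D$ with $|x^h-x_0|\le Ch$.

For $x\in\bar D$ and $w\in\R^d$ define
$$\Gamma(x,w)=\sup_{z\in\partial D,\ \nu\in\nu(z)}\big(\langle\nu,z-x-w\rangle-2C_0|z-x|^2\big)^+ .$$
This function is $1$-Lipschitz in $w$, and (A) gives $\Gamma(x,0)=0$. It will control the boundary term from above and from below. For a path $w$ on an interval $I$ put
$$[w]_I=\sup_{s\ne t\in I}|w(t)-w(s)|\,\big(|I|/|t-s|\big)^{1/4}.$$
The first lemma refines the variation estimates of \cite{T,S,AS} by keeping track of the starting point.

\begin{lemma}\label{det}
Let $(\xi,l)$ solve the Skorokhod problem for $(x,w)$ on $I=[0,S]$. Then
\begin{align}
\Gamma(x,w(t))&\le |l|(t)+2C_0|\xi(t)-x|^2,\label{G1}\\
|l|(S)&\le C\sup_{t\in I}\Gamma(x,w(t))+C\big([w]_I^2+[w]_I^4\big).\label{G2}
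\end{align}
If $w$ is Lipschitz with constant $\kappa$, then $|l|$ is Lipschitz with constant $C\kappa$.
\end{lemma}
\pf By (A), $\langle\nu,z-x-w(t)\rangle\le C_0|z-\xi(t)|^2+|l(t)|$ for $\nu\in\nu(z)$. This gives (\ref{G1}).

Decrease $\delta$ so that $8C_0\delta\le\beta^2$, and put $r(t)=\sup_{s\le t}|\xi(s)-x|$. As long as $r(t)\le\delta$, (B) gives $|l(t)|\ge\beta|l|(t)$. Taking $z=\xi(s)$ in the definition of $\Gamma$, we get
$$\frac{\beta^2}2|l|(t)^2\le\frac12|l(t)|^2=\int_0^t\langle\nu_s,l(s)\rangle\,d|l|(s)\le|l|(t)\Big(\sup_{s\le t}\Gamma(x,w(s))+2C_0r(t)^2\Big).$$
Hence
\begin{equation}\label{G3}
|l|(t)\le2\beta^{-2}\Big(\sup_{s\le t}\Gamma(x,w(s))+2C_0r(t)^2\Big).
\end{equation}
Since $r(t)\le\sup|w|+|l|(t)$ and $\Gamma(x,w)\le|w|$, it follows that $r(t)\le6\beta^{-2}\sup|w|$.

If $\sup|w|\le\delta_1:=\beta^2\delta/7$, then $r$ never reaches $\delta$. In this case (\ref{G3}) gives both (\ref{G2}) and $|l|(S)\le C\sup|w|$. The latter bound, applied on short intervals, proves the Lipschitz assertion. If $\sup|w|>\delta_1$, apply it on each of $\lceil([w]_I/\delta_1)^4\rceil$ equal subintervals to obtain $|l|(S)\le C[w]_I^4$. \qed

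In particular,
\begin{equation}\label{step}
X^h\mbox{ and }|L^h|\mbox{ are Lipschitz on }[t_k,t_{k+1}]\mbox{ with constant }C(1+|\Delta_k|/h).
\end{equation}

In the next three lemmas, $(\xi,l,\widehat W)$ stands for either $(X,L,W)$ or $(X^h,L^h,W^h)$, and $U=\xi-l$. We write $|l|(I)$ for the variation of $l$ on $I$, and $\|\cdot\|_{p,s}$ for the conditional $L^p$ norm given $\F_s$. The following moment bounds are conditional versions of those in \cite{ES,AS}.

\begin{lemma}\label{mom}
Let $I=[s,t]$ with $|I|\le1$. If $\xi=X^h$, assume that $s$ and $t$ are grid points. Then
\begin{align}
\big\|\,[U]_I+|l|(I)+\sup_I|\xi-\xi(s)|\,\big\|_{p,s}&\le C|I|^{1/2},\label{M1}\\
\big\|\sup_I|U-U(s)-\sigma(\xi(s))(\widehat W-\widehat W(s))|\,\big\|_{p,s}&\le C|I|.\label{M2}
\end{align}
\end{lemma}
\pf If $\xi=X^h$, then (\ref{step}) gives
$$\dot U=\sigma(X^h(t_k))\Delta_k/h+O(1+|\Delta_k|^2/h)\qquad\mbox{on }(t_k,t_{k+1}).$$
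So $U$ is the polygonal interpolation of the martingale $\sum_k\sigma(X^h(t_k))\Delta_k$, plus a process whose derivative has bounded conditional moments. If $\xi=X$, then $dU=\sigma(X)dW+\tilde b(X)dt$.

In both cases the Burkholder-Davis-Gundy (BDG) inequality gives $\|U(r)-U(r')\|_{p,s}\le C|r-r'|^{1/2}$ for $r,r'\in I$ and every $p$. Kolmogorov's criterion, after rescaling $I$ to $[0,1]$, bounds $[U]_I$. Then (\ref{M1}) follows from (\ref{G2}). Applying BDG again with $\sigma(\xi)-\sigma(\xi(s))$ in place of $\sigma(\xi)$, and using (\ref{M1}), gives (\ref{M2}). \qed

\begin{lemma}\label{expo}
For every $\gamma>0$, $\ \sup_hE[\exp(\gamma|l|(T))]<\infty$.
\end{lemma}
\pf We use Khasminskii's argument. Suppose that $Q$ is continuous, adapted and increasing, that $Q(0)=0$, and that
\begin{equation}\label{kh}
E[Q(t)-Q(s)\,|\,\F_s]\le C\sqrt{t-s}\qquad(0\le t-s\le1).
\end{equation}
The identity $(Q(t)-Q(s))^j=j\int_s^t(Q(t)-Q(r))^{j-1}dQ(r)$ and induction give
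$$E[(Q(t)-Q(s))^j\,|\,\F_s]\le j!\,(C\sqrt{t-s})^j .$$
Thus $E[e^{\gamma(Q(t)-Q(s))}|\F_s]\le2$ on short intervals, and iteration bounds $E[e^{\gamma Q(T)}]$. By (\ref{M1}) this applies to $|L|$.

For $L^h$, let $a_k=|L^h|([t_k,t_{k+1}])$ and $\bar a_k=E[a_k|\F_{t_k}]\le C\sqrt h$. Let $Q$ have slope $\bar a_k/h$ on $[t_k,t_{k+1}]$. It satisfies (\ref{kh}): use (\ref{M1}) for the complete steps in $[s,t]$, and the bound on the slope for the at most two incomplete ones. By (\ref{step}), $|a_k-\bar a_k|\le C(|\Delta_k|+\sqrt h)$, so
$$E[e^{\gamma(a_k-\bar a_k)}|\F_{t_k}]\le1+C_\gamma h .$$
Hence both $\sum_{t_k\le T}\bar a_k$ and $\sum_{t_k\le T}(a_k-\bar a_k)$ have exponential moments of all orders, uniformly in $h$. The Cauchy-Schwarz inequality finishes the proof. \qed

The next lemma is the reason why Theorem \ref{upper} has no logarithm.

\begin{lemma}\label{nolog}
Let $I_k=[t_k,t_{k+2}]$ and $\omega_k=\sup_{I_k}|W-W(t_k)|$. Then
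$$\Big\|\sum_{t_k\le T}\omega_k\,|l|(I_k)\Big\|_p\le C\sqrt h .$$
\end{lemma}
\pf We use two inequalities from \cite{B} for nonnegative variables $a_k$ and a filtration $(\mathcal G_k)$. In the second, $a_k$ is $\mathcal G_{k+1}$-measurable.
\begin{align}
\Big\|\sum E[a_k|\mathcal G_k]\Big\|_p&\le C\Big\|\sum a_k\Big\|_p,\label{B1}\\
\Big\|\sum a_k\Big\|_p&\le C\Big\|\sum E[a_k|\mathcal G_k]\Big\|_p+C\Big(\sum E[a_k^p]\Big)^{1/p}.\label{B2}
\end{align}
Put $g(x,r)=\sup_{|w|\le r}\Gamma(x,\sigma(x)w)\le Cr$. By (\ref{G2}) and Lemma \ref{mom},
$$|l|(I_k)\le Cg(\xi(t_k),\omega_k)+\eta_k,\qquad\|\eta_k\|_{2p}\le Ch .$$
The sum $\sum\omega_k\eta_k$ has norm at most $C\sqrt h$. For the other term, set $g_{kj}=g(\xi(t_k),\sqrt{jh})$ and $\chi_{kj}=1_{\{\omega_k^2\ge(j-1)h\}}$ for $j\ge1$. Then
\begin{equation}\label{layers}
\omega_k\,g(\xi(t_k),\omega_k)\le\sum_{j\ge1}\sqrt{jh}\;g_{kj}\chi_{kj}.
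\end{equation}

We claim that
\begin{equation}\label{claim}
\Big\|\sum_{t_k\le T}g_{kj}\Big\|_p\le Cj .
\end{equation}
For $jh>1$ this follows from $g_{kj}\le C\sqrt{jh}\le Cjh$. Let $jh\le1$. The function $w\mapsto\Gamma(x,\sigma(x)w)$ is a supremum of functions of the form $(a+\langle v,w\rangle)^+$. A standard Gaussian vector $\mathcal N$ satisfies $\langle v,\mathcal N\rangle\ge|v|$ with probability greater than $1/7$. Therefore
$$g(x,r)\le7E[\Gamma(x,r\sigma(x)\mathcal N)].$$
Use this with $r\mathcal N=W(t_{k+j})-W(t_k)=\widehat W(t_{k+j})-\widehat W(t_k)$. By (\ref{G1}) and Lemma \ref{mom},
$$g_{kj}\le CE\big[\,|l|([t_k,t_{k+j}])\,\big|\,\F_{t_k}\big]+Cjh .$$
Since $\sum_k|l|([t_k,t_{k+j}])\le j|l|(T+1)$, the claim follows from (\ref{B1}).

The variable $\chi_{kj}$ is $\F_{t_{k+2}}$-measurable, is independent of $\F_{t_k}$, and has mean at most $Ce^{-cj}$. Apply (\ref{B2}) separately to even and odd $k$. By (\ref{claim}) and $p\ge2$,
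$$\Big\|\sum_kg_{kj}\chi_{kj}\Big\|_p\le Cje^{-cj}+C\sqrt{jh}\,(h^{-1}e^{-cj})^{1/p}\le Cje^{-cj/p}.$$
Summing over $j$ in (\ref{layers}) completes the proof. \qed

We now pass to the adapted processes
$$Y(t)=X^h((t-h)^+),\quad K(t)=L^h((t-h)^+),\quad e=W-\bar W^h,\quad V=|L|+|K| .$$
By (\ref{step}), $\|\sup_{t\le T}|X^h-Y|\|_p\le C\sqrt{h\Lambda}$. If we take $x^h=\bar X^h(h)$, which is deterministic and within $Ch$ of $x_0$, then $\bar X^h=Y$ on $[h,\infty)$ and $|\bar X^h-Y|\le Ch$ on $[0,h]$. So for both schemes it suffices to estimate $X-Y$.

Write $X-Y=Z+\rho$, where
\begin{equation}\label{Z}
Z(t)=\int_0^t(\sigma(X)-\sigma(Y))\,dW+\int_0^t(\tilde b(X)-\tilde b(Y))\,ds+L(t)-K(t),
\end{equation}
and put $\varepsilon(t)=\sqrt h+\sup_{s\le t}|\rho(s)|$.

\begin{lemma}\label{rem}
We have $\|\varepsilon(T)\|_p\le C\sqrt{h\Lambda}$ and $\big\|\int_0^T|\rho|\,dV\big\|_p\le C\sqrt h$.
\end{lemma}
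\pf We have $|e|\le2\omega_k$ on $[t_{k+1},t_{k+2}]$ and $|e|\le\omega_0$ on $[0,h]$. Gaussian tails and Lemma \ref{nolog} give
\begin{equation}\label{e}
\big\|\sup_{t\le T}|e|\big\|_p\le C\sqrt{h\Lambda},\qquad\Big\|\int_0^T|e|\,(ds+dV)\Big\|_p\le C\sqrt h .
\end{equation}
From the equations for $X$, $Y$ and $Z$,
$$\rho(t)=\int_0^t\sigma(Y)\,de+\frac12\sum_j\int_0^t\sigma_j'\sigma_j(Y)\,ds+O(h).$$
Since $Y$ has Lipschitz paths, integration by parts yields $\rho=\sigma(Y)e+R$, where
$$|R(t)|\le Ch+C\int_0^t|e|\,(ds+d|K|)+\sum_{i,j}\Big|\int_0^t\sigma_j'\sigma_i(Y)\,\vartheta_{ij}\,ds\Big|,\qquad \vartheta_{ij}=e_j\frac{d\bar W^h_i}{ds}-\frac{\delta_{ij}}2 .$$
On $J_k=[t_{k+1},t_{k+2}]$,
$$\frac{d\bar W^h}{ds}=\frac{\Delta_k}h,\qquad e(s)=W(s)-W(t_{k+1})+\frac{t_{k+2}-s}h\Delta_k .$$
Hence $\vartheta_{ij}(s)$ has bounded moments of all orders, and $E[\int_{J_k}\vartheta_{ij}\,ds\,|\,\F_{t_k}]=0$.

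In the last integral in the bound for $R$, replace $Y(s)$ on $J_k$ by the $\F_{t_k}$-measurable variable $X^h(t_k)$. By (\ref{step}), this costs $C\sqrt h$ in $L^p$, uniformly in $t$. The integrals over complete intervals $J_k$ with $k$ of fixed parity are then martingale differences of norm at most $Ch$. By BDG their maximal partial sums have norm at most $C\sqrt h$. The interval $[0,h]$ and the last, incomplete interval contribute at most $Ch^{1-1/p}\le C\sqrt h$.

Thus $\|\sup_{t\le T}|R|\|_p\le C\sqrt h$ for every $p$. Together with (\ref{e}) and Lemma \ref{expo}, this proves the lemma. \qed

\begin{lemma}\label{gron}
Let $F$ be a positive continuous semimartingale with $dF=F\,dN+dJ$. Suppose that $N$ is a continuous local martingale with $N(0)=0$ and $d\langle N\rangle\le C_1dt$, and that $J$ has bounded variation with
$$dJ\le C_1F\,(dt+dV)+dQ,$$
where $Q$ is continuous and increasing and $Q(0)\ge F(0)$. Then $\|\sup_{t\le T}F\|_p\le C\|Q(T)\|_{2p}$.
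\end{lemma}
\pf Let $\Xi=\exp(N-\frac12\langle N\rangle+C_1(t+V))$. It\^o's formula gives $d(F/\Xi)\le dQ/\Xi$. Hence $\sup F\le(\sup\Xi)(\sup\Xi^{-1})Q(T)$. By Lemma \ref{expo} and the bound on $\langle N\rangle$, the first two factors have moments of all orders, uniformly in $h$. Apply H\"older's inequality. \qed

\noindent{\bf Proof of Theorem \ref{upper}}. Let $F=|Z|^2+\varepsilon^2$, so that $|X-Y|^2\le2F$. By (A),
$$\langle Z,dL-dK\rangle\le\big(C_0|X-Y|^2+|\rho|\big)\,dV .$$
It\^o's formula and (\ref{Z}) show that Lemma \ref{gron} applies with $Q(t)=\varepsilon(t)^2+2\int_0^t|\rho|\,dV$. By Lemma \ref{rem},
$$\big\|\sup_{t\le T}|X-Y|^2\big\|_p\le C(h\Lambda+\sqrt h)\le C\sqrt h .$$
This proves the theorem. \qed

\section{The proof of Theorem \ref{lower}}
We construct a domain and a function $H$ such that $H(X)$ is a martingale up to a stopping time, while $H$ has a downward bias along each scheme. The bias adds up to a negative power of $\Lambda$ in a region where $|\nabla H|\le Ch^{-1/4}$. This forces the scheme away from $X$.

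Let $\alpha=6/5$, and define
$$\lambda(s)=\max\{4,\log(1/s)\}^\alpha,\qquad\psi(u)=\int_0^{|u|}\frac{ds}{\lambda(s)},\qquad f(y)=\int_0^{|y|}s\lambda(s)\,ds .$$
Both $1/\lambda(s)$ and $s\lambda(s)$ are nondecreasing, so $\psi$ and $f$ are convex $C^1$ functions. Moreover $|\psi'|\le1/4$ and $\int_0^1ds/(s\lambda(s))<\infty$. The domain is
\begin{equation}\label{dom}
D=\{(u,v,y)\in\R^3:\ \psi(u)<v<u<1,\ \ f(y)<u\}.
\end{equation}
It is bounded and convex. Its faces $v=\psi(u)$, $u=v$, $u=f(y)$ and $u=1$ have the inward normals
$$n_1=(-\psi'(u),1,0),\quad n_2=(1,-1,0),\quad n_3=(1,0,-f'(y)),\quad n_4=(-1,0,0).$$
Every normal at a boundary point is a nonnegative combination of the normals of the faces through that point. Note that $n_1,n_2,n_3$ become linearly dependent at the origin. Put
$$\Sigma=\{(u,v,y)\in\bar D:\ y>0,\ v\ge f(y),\ u<1\}.$$

Consider a solution of the Skorokhod problem whose driver moves only in the $u$ direction. Then $v$ and $y$ have bounded variation, and $|y|$ is nonincreasing. Also, $v$ can decrease only when $v=u$, in which case $v\ge f(y)$. So $v-f(y)$ is nondecreasing on every interval where it is negative. It follows that a solution started in $\Sigma$ stays there until $y=0$ or $u=1$.

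Let $r(v)\ge4v$ be the inverse of $\psi$ on $[0,\infty)$. Define $A$, $G$ and $H$ by
$$A(v)=\exp\Big(-\int_0^{r(v)}\frac{\psi'(s)(1-\psi'(s))}{s-\psi(s)}\,ds\Big),\qquad G(y)=\int_0^y\frac{A(f(s))}{f'(s)}\,ds,$$
$$H(u,v,y)=A(v)(u-v)+2\int_0^vA(s)\,ds+G(y).$$
The integrand in $A$ is comparable to $1/(s\lambda(s))$, so both integrals converge. The function $A$ is decreasing, and $0<a_0:=A(1)\le A\le1$ on $[0,1]$. For $v,y>0$,
$$A'(v)=-A(v)\frac{1-\psi'(r(v))}{r(v)-v},\qquad \nabla H=\Big(A(v),\ A(v)+A'(v)(u-v),\ \frac{A(f(y))}{f'(y)}\Big).$$
On the first face $u=r(v)$, and on the second $u=v$. At points of $\Sigma$ on the third face, $f(y)\le v\le u=f(y)$. In each case $\langle\nabla H,n_i\rangle=0$. Therefore
\begin{equation}\label{neu}
\langle\nabla H(x),\nu\rangle=0\qquad(x\in\Sigma\cap\partial D,\ \nu\in\nu(x)).
\end{equation}
Since $v\le u\le r(v)$ in $\bar D$, the first two components of $\nabla H$ lie in $[0,1]$. Also $H\ge a_0u$ on $\bar\Sigma$.

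Fix $x_0=(2s_0,s_0,s_0)$, with $s_0>0$ so small that $x_0\in D\cap\Sigma$ and $H(x_0)<a_0/4$. Write $X(t)=(u(t),v(t),y(t))$ and
$$\zeta=\inf\{t:\ y(t)=0\mbox{ or }u(t)=1\},\qquad M(t)=\int_0^tA(v(s))\,dW(s).$$

\begin{lemma}\label{mart}
We have $H(X(t))=H(x_0)+M(t)$ for $t\le\zeta$. There is an event $\Omega_0$ of positive probability on which $\zeta<T/2$, $y(\zeta)=0$, and $u\le1/2$ on $[0,\zeta]$.
\end{lemma}
\pf The function $H$ is affine in $u$, and $v,y$ have bounded variation. So the identity follows from It\^o's product rule and (\ref{neu}).

The martingale $M$ is a time-changed Brownian motion with $\langle M\rangle_t\ge a_0^2t$. Hence, with positive probability, it first leaves $(-a_0/4,a_0/4)$ at the lower endpoint and before time $T/2$. Let $\Omega_0$ be this event. Since $H\ge0$ and $H(x_0)<a_0/4$, the time $\zeta$ precedes this exit. On $[0,\zeta]$ we then have $a_0u\le H(X)\le a_0/2$, and so $y(\zeta)=0$. \qed

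The next lemma describes one step of either $X^h$ or the projected scheme.

\begin{lemma}\label{one}
Let $x=(u,v,y)\in\Sigma$ and $u+|\Delta|<1$. Let $x'=(u',v',y')$ be the result of one step from $x$ with Brownian increment $\Delta$. Then $0\le y'\le y$ and $G(y)-G(y')\le|\Delta|$. If $y'<y$, then $v'=f(y')$. If $y'>0$, then $x'\in\Sigma$ and
\begin{equation}\label{bias}
\begin{split}
H(x')\le{}&H(x)+A(v)\Delta+C|\Delta|\lambda(y')\big(G(y)-G(y')\big)\\
&-c\sqrt h\,\Lambda^{-\alpha}\,1_{\{v\le\psi(\sqrt h/8),\ \Delta\ge2\sqrt h\}}.
\end{split}
\end{equation}
\end{lemma}
\pf Let $x_s=(u_s,v_s,y_s)$ be the state reached from $x$ when the scalar driver moves monotonically from $0$ to $s$. By uniqueness for the Skorokhod problem, the motion is as follows.

For $s>0$, $u_s$ increases at unit speed until the first face is reached. The point then slides along that face with $du_s/ds=(1+\psi'(u_s)^2)^{-1}\ge1/2$. The coordinate $y$ does not change.

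For $s<0$, first $u_s$ falls to $v$. Then $u_s=v_s$ fall together, at half speed, to $f(y)$. After that the point follows the edge $u_s=v_s=f(y_s)$ towards the origin, where it stops. The edge point $(f(y'),f(y'),y')$ is reached at
\begin{equation}\label{edge}
s=2f(y')-u-v-\int_{y'}^y\frac{dz}{f'(z)} .
\end{equation}
Indeed, a push along $n_2$ preserves $u+v$, while a push $n_3\,d\ell$ changes $u+v$ by $d\ell$ and $y$ by $-f'(y)\,d\ell$. In particular $G(y)-G(y_s)\le|s|$.

As long as $y_s>0$, (\ref{neu}) gives
\begin{equation}\label{def}
H(x_s)=H(x)+A(v)s-\int_0^s\big(A(v)-A(v_z)\big)\,dz .
\end{equation}
The last integral is nonnegative for both signs of $s$, because $A$ is decreasing and $(v_z-v)z\ge0$. Suppose that $v\le\psi(\sqrt h/8)$ and $s\ge\sqrt h$. For $z\ge\sqrt h/2$ we have $u_z\ge\sqrt h/4$, so $v_z\ge\psi(\sqrt h/4)$. The integral is then at least
\begin{equation}\label{gain}
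\tfrac12\sqrt h\,\big(A(\psi(\sqrt h/8))-A(\psi(\sqrt h/4))\big)\ge c\sqrt h\,\Lambda^{-\alpha}.
\end{equation}
For $X^h$ we have $x'=x_\Delta$, and the lemma follows.

For the projected scheme we show that $x'=x_s$ for a suitable $s$. We can take $s=\Delta$ except in the two cases below. In each of them the stated point is the projection, because its difference from $x+\sigma\Delta$ is an inward normal there.

If $u+\Delta>r(v)$, then $x'=(u',\psi(u'),y)$, where $u'>r(v)$ solves
$$u'+\psi'(u')(\psi(u')-v)=u+\Delta .$$
This is $x_s$ for $s=u'-u+\int_{r(v)}^{u'}\psi'(z)^2dz$. Since $\psi'$ is nondecreasing and at most $1/4$, we have $\Delta/2\le s\le\Delta$.

If $u+v+\Delta<2f(y)$, then $x'=(f(y'),f(y'),y')$, where $y'\in(0,y)$ solves
$$\Delta=2f(y')-u-v-\ell,\qquad\ell=\frac{y-y'}{f'(y')}.$$
Here $x'-x-\sigma\Delta=(v-f(y'))n_2+\ell n_3$ and $\ell\le|\Delta|$. Also $f'(y)/f'(y')\le y/y'=1+\ell\lambda(y')$. With $s$ given by (\ref{edge}), we obtain
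$$0\le s-\Delta=\ell-\int_{y'}^y\frac{dz}{f'(z)}\le\ell\lambda(y')\int_{y'}^y\frac{dz}{f'(z)}\le\frac{|\Delta|\lambda(y')}{a_0}\big(G(y)-G(y')\big).$$
In both cases $|s|\le|\Delta|$, and (\ref{def}) and (\ref{gain}) give (\ref{bias}). \qed

\noindent{\bf Proof of Theorem \ref{lower}}. From now on, $x_k=(u_k,v_k,y_k)$ denotes either $X^h(t_k)$ or the projected scheme. Let
$$B_h=\Omega_0\cap\Big\{\max_{t_k\le T}|x_k-X(t_k)|\le2h^{1/4}\Lambda^{-3}\Big\}.$$
We show that $P(B_h)\to0$. This also covers $\bar X^h$, since here $\bar X^h(t)=X^h((t-h)^+)$, whose uniform distance from $X^h$ is $O(\sqrt{h\Lambda})$ in $L^2$.

Define $y_*>0$ by $f(2y_*)=\psi(\sqrt h/8)$. As $s\to0$ we have $\psi(s)\sim s/\lambda(s)$ and $f(s)\sim s^2\lambda(s)/2$. Hence, for small $h$,
\begin{equation}\label{scale}
y_*\asymp h^{1/4}\Lambda^{-\alpha},\qquad f'(y_*)\asymp h^{1/4},\qquad G(2y_*)-G(y_*)\ge c_1\Lambda^{-\alpha}.
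\end{equation}
Put $N_h=\lfloor\frac14c_1h^{-1/2}\Lambda^{-\alpha-1/2}\rfloor$. Let $\tau_1<\tau_2<\cdots$ be the successive indices $k$ for which $v_k\le\psi(\sqrt h/8)$ or $t_k>T$. We claim that on $B_h$, outside an event of probability $o(1)$:
\begin{itemize}
\item[(a)] $|\Delta_k|\le2\sqrt{h\Lambda}$ whenever $t_k\le T$;
\item[(b)] $\Delta_{\tau_j}\ge2\sqrt h$ for at least $N_h/50$ of the indices $j\le N_h$;
\item[(c)] $|M(t_k)-\sum_{i<k}A(v_i)\Delta_i|\le\Lambda^{-3}$ whenever $t_k\le T$.
\end{itemize}
Assertion (a) is a Gaussian tail bound. The $\tau_j$ are finite stopping times for $(\F_{t_k})$, so the $\Delta_{\tau_j}/\sqrt h$ are independent standard Gaussian variables. Each exceeds $2$ with probability greater than $1/50$, and (b) follows from the law of large numbers.

To prove (c), set
$$\varphi(s)=\big(A(v(s))-A(v_k)\big)1_{\{|x_k-X(t_k)|\le h^{1/4}\}},\qquad s\in[t_k,t_{k+1}).$$
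This process is adapted, and on $B_h$ the difference in (c) equals $\int_0^{t_k}\varphi\,dW$. From $|A'(v)|\le1/(3v)$ and $0\le A\le1$ we get $|A(v)-A(v')|\le2|v-v'|/v$. Also $v\ge\psi(u)\ge cu^2$ in $\bar D$. Using (\ref{M1}), for $0<\kappa<1$ we obtain
$$E\int_0^T\varphi^2ds\le E\int_0^T1_{\{u(s)\le\kappa\}}ds+C\kappa^{-4}\sqrt h .$$
The It\^o-Tanaka formula for $u\mapsto\int_0^u(z\wedge\kappa)\,dz$ bounds the first term on the right by $2\kappa(1+E|L|(T))$. Taking $\kappa=h^{1/10}$ gives $E\int_0^T\varphi^2ds\le Ch^{1/10}$. Doob's inequality now yields (c).

It remains to show that $B_h$, (a), (b) and (c) are incompatible for small $h$. Suppose they all hold. Since $y(t)=0$ for $t\ge\zeta$, (\ref{scale}) gives $y_k<y_*$ at the first grid point $t_k\ge\zeta$. Let $n$ be the first index with $y_{n+1}<y_*$. Then $t_n<\zeta$, and $u_k+|\Delta_k|<1$ for $k\le n$. By induction, $x_k\in\Sigma$ and Lemma \ref{one} applies for all $k\le n$.

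The sequence $G(y_k)$, $k\le n+1$, descends from above $G(2y_*)$ to below $G(y_*)$ in steps of size at most $2\sqrt{h\Lambda}$. By (\ref{scale}), at least $N_h$ indices $1\le k<n$ satisfy $y_k<y_{k-1}$ and $y_k\le2y_*$. For these indices $v_k=f(y_k)\le\psi(\sqrt h/8)$. Thus $\tau_{N_h}<n$.

Sum (\ref{bias}) over $k<n$, using (a), (b) and $\lambda(y_{k+1})\le\lambda(y_*)\le C\Lambda^\alpha$. This gives
$$H(x_n)\le H(x_0)+\sum_{k<n}A(v_k)\Delta_k+C\sqrt{h\Lambda}\,\Lambda^\alpha-c\Lambda^{-2\alpha-1/2}.$$
Since $2\alpha+1/2=29/10<3$, Lemma \ref{mart} and (c) imply
\begin{equation}\label{gap}
H(X(t_n))-H(x_n)\ge c\Lambda^{-29/10}.
\end{equation}
On the other hand, $H-G$ is Lipschitz, $G$ is increasing, $y_n\ge y_*$, and $G'\le1/f'(y_*)\le Ch^{-1/4}$ on $[y_*,\infty)$. Therefore
$$H(X(t_n))-H(x_n)\le Ch^{-1/4}|X(t_n)-x_n|\le C\Lambda^{-3}.$$
This contradicts (\ref{gap}). Hence $P(B_h)\to0$, and the lower limit in the theorem is at least $P(\Omega_0)$. \qed

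\section{The proof of Theorem \ref{smooth}}
The term $\int|\rho|\,dV$ is responsible for the exponent $1/4$ in Section 3. Under (R) we remove it by replacing $|z|^2$ with a test function adapted to the faces. The idea of such functions is due to Dupuis and Ishii \cite{DI1,DI2}.

\begin{lemma}\label{test}
Under {\rm (R)} there is a $C^2$ function $\Theta(x,z,s)$ on $\R^d\times\R^d\times(0,\infty)$, even in $z$, such that $\Theta\asymp|z|^2+s$,
\begin{equation}\label{der}
|\nabla_x\Theta|+|\nabla_x^2\Theta|\le C\Theta,\quad|\nabla_z\Theta|+|\nabla_x\nabla_z\Theta|\le C\sqrt\Theta,\quad|\nabla_z^2\Theta|+|\partial_s\Theta|\le C,
\end{equation}
and
\begin{equation}\label{bd}
\langle\nabla_z\Theta(x,z,s),n_i(x)\rangle\le C\big(\langle z,n_i(x)\rangle-\sqrt s\big)^+\qquad(x\in S_i).
\end{equation}
\end{lemma}
\pf For $I\subset\{1,\dots,q\}$, let $\Pi_I(x)$ be the orthogonal projection onto $\{n_i(x):i\in I\}^\perp$. Choose smooth, compactly supported functions $0\le\chi_i\le1$ with $\chi_i=1$ on $S_i$. Take their supports so close to the $S_i$ that each $\bigcap_{i\in I}\operatorname{supp}\chi_i$ lies in the neighbourhood given by (R)(ii). On that neighbourhood $\Pi_I$ is $C^2$.

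On the compact set $\bigcap_{j\in I\cup\{i\}}\operatorname{supp}\chi_j$, the condition $\Pi_In_i\ne0$ says that two locally constant ranks differ. Hence there is $\kappa>0$ such that, on all these sets, either $\Pi_In_i=0$ or $|\Pi_In_i|\ge\kappa$.

By downward induction choose $2=c_q>\dots>c_0=1$ with $\kappa^2(1-c_k/c_{k+1})>c_k-1$. Then choose $\mu\in(0,1)$ so close to $1$ that
\begin{equation}\label{ck}
\kappa^2\Big(1-\frac{c_k}{\mu c_{k+1}}\Big)>\frac{c_k}\mu-1\qquad(0\le k<q).
\end{equation}
Put
$$\Psi_I(x,z)=c_{|I|}\,|\Pi_I(x)z|^2\prod_{i\in I}\chi_i(x),\qquad\mbox{so that }\Psi_\emptyset=|z|^2 .$$

Suppose that $x\in S_i$, $\Psi_I\ge\mu\max_J\Psi_J$ and $\langle\Pi_Iz,n_i\rangle>0$. Then $i\notin I$, $\prod_{j\in I}\chi_j(x)>0$ and $|\Pi_In_i|\ge\kappa$. Let $k=|I|$. Comparing $\Psi_I$ with $\Psi_{I\cup\{i\}}$ and with $\Psi_\emptyset$ gives
\begin{align*}
\langle\Pi_Iz,n_i\rangle^2&=|\Pi_In_i|^2\big(|\Pi_Iz|^2-|\Pi_{I\cup\{i\}}z|^2\big)\ge\kappa^2\Big(1-\frac{c_k}{\mu c_{k+1}}\Big)|\Pi_Iz|^2,\\
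|z-\Pi_Iz|^2&\le\Big(\frac{c_k}\mu-1\Big)|\Pi_Iz|^2 .
\end{align*}
By (\ref{ck}) there is a constant $\theta>0$ such that, in this situation,
\begin{equation}\label{ang}
\langle z,n_i(x)\rangle\ge\theta|z| .
\end{equation}

We combine the $\Psi_I$ by a regularized maximum. Let $\mathcal M(a)=E[\max_j\eta_ja_j]$, where the $\eta_j$ are independent and have a smooth density with compact support in $(\mu,1)$. On $\{\max_ja_j>0\}$, the function $\mathcal M$ is homogeneous of degree one, nondecreasing in each variable, and comparable to $\max_ja_j$. It is locally independent of every coordinate smaller than $\mu\max_ja_j$. In the remaining coordinates, which are positive, it is a multiplicative convolution with a smooth kernel, so it is smooth. For nonnegative $a$, homogeneity gives $|\nabla\mathcal M|\le C$ and $|\nabla^2\mathcal M|\le C/\max_ja_j$. Set
$$\Theta(x,z,s)=\mathcal M\Big((\Psi_I(x,z))_I,\ \frac{8s}{\mu\theta^2}\Big).$$
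Then $\Theta\asymp|z|^2+s$. The chain rule gives (\ref{der}) and $|\nabla_z\Theta|\le C|z|$.

If the left side of (\ref{bd}) is positive, then for some $I$ both $\partial\mathcal M/\partial a_I$ and $\langle\Pi_Iz,n_i\rangle$ are positive. So (\ref{ang}) holds, and also $2|z|^2\ge\Psi_I\ge8s/\theta^2$. Hence $\langle z,n_i\rangle-\sqrt s\ge\theta|z|/2$, which proves (\ref{bd}). \qed

\noindent{\bf Proof of Theorem \ref{smooth}}. We use the notation of Section 3. Let $F=\Theta(X,Z,\varepsilon^2)$, so that $|X-Y|^2\le CF$.

If $X\in S_i$, then (A) gives $\langle Z,n_i(X)\rangle\le C_0|X-Y|^2+\varepsilon$. By (\ref{bd}),
$$\langle\nabla_z\Theta(X,Z,\varepsilon^2),n_i(X)\rangle\le CF .$$
If $Y\in S_i$, the same argument with $-Z$ gives $-\langle\nabla_z\Theta(Y,Z,\varepsilon^2),n_i(Y)\rangle\le CF$. By (\ref{der}), replacing the first argument of $\Theta$ by $X$ changes this expression by at most $C|X-Y|\sqrt F\le CF$. By (B), the coefficients in (R)(i) have sum at most $1/\beta$. Therefore
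$$\langle\nabla_z\Theta(X,Z,\varepsilon^2),dL-dK\rangle\le CF\,dV .$$
By (\ref{der}), the other bounded variation terms in It\^o's formula for $F$ are at most $CF(dt+dV)+C\,d(\varepsilon^2)$, and the coefficient of $dW$ has norm at most $CF$. So Lemma \ref{gron} applies with $Q=C\varepsilon^2$. Lemma \ref{rem} gives $\|\sup_{t\le T}F\|_p\le Ch\Lambda$, which proves the upper bound.

For the lower bound, put $\mathsf D_kw=w(t_k+h/2)-\frac12(w(t_k)+w(t_{k+1}))$ for a path $w$. The vectors $\mathsf D_kW$ are independent centred Gaussians with covariance $h/4$ times the identity. Hence there are $c_2,C_2>0$ such that, for each fixed $t_*>0$, with probability tending to one,
$$\max_{t_{k+1}\le t_*}|\sigma(x_0)\mathsf D_kW|\ge c_2\sqrt{h\Lambda},\qquad\max_{t_{k+1}\le t_*}|\mathsf D_kW|\le C_2\sqrt{h\Lambda}.$$
Choose $r>0$ such that $B(x_0,3r)\subset D$ and $|\sigma-\sigma(x_0)|\le c_2/(2C_2)$ on this ball. Then choose $t_*\le T$ such that $X$ stays in $B(x_0,r)$ on $[0,t_*]$ with probability at least $1/2$. By the upper bound, $P(\err\le r)\to1$.

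On the intersection of these events, neither $X$ nor its approximation is reflected before $t_*$. By (\ref{M2}) with large $p$, $\max_k|\mathsf D_kX-\sigma(X(t_k))\mathsf D_kW|$ is $o(\sqrt h)$ in probability there. By (\ref{step}), $\mathsf D_k$ of the approximation is $O(h+\max_j|\Delta_j|^2)$, which is also $o(\sqrt h)$ in probability. Since $|\mathsf D_kw|\le2\sup|w|$, we conclude that
$$\liminf_{h\to0}P\big(\err\ge\tfrac15c_2\sqrt{h\Lambda}\big)\ge\tfrac12 .$$
This completes the proof. \qed

\end{document}
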